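\documentclass[twoside,leqno,twocolumn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\e{{\varepsilon}}

\begin{document}

\title{\Large Unknotted Lattice Polygons Cannot Lock in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
We consider polygons in the cubic lattice as linkages, with a rigid
unit bar for each edge and a universal joint at each vertex. We prove
that every unknotted lattice polygon can be moved, without
self-intersection, to a planar convex polygon. This settles a
conjecture of Poon, previously known for polygons with a simple
projection and for polygons on some special polyhedra. The main step
picks up a lattice polygon of $n$ edges, knotted or not, into $n/2$
two-bar arches that stand on a common line, each in its own half-plane.
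We then show that the arches can carry out Dynnikov's simplification of
the unknot. It also follows that a lattice knot has at least twice as
many edges as its arc index. For torus knots and the figure-eight knot,
we show that two sufficiently long lattice polygons of the same length
and type can be moved onto each other.
\end{abstract}

\section{Introduction}
A {\em unit polygon\/} is a simple closed chain in $\mathbb R^3$ whose
$n$ edges have length $1$. It is a {\em lattice polygon\/} if its
vertices lie in $\mathbb Z^3$; then $n$ is even. A {\em motion\/} is a
continuous family of unit polygons, which need not stay in the lattice.
Every vertex is a joint, including those at which the polygon runs
straight. Two unit polygons are {\em equivalent\/} if a motion carries
one onto the other, vertex labels being ignored. An unknotted polygon is
{\em locked\/} if it is not equivalent to a planar convex polygon.

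With arbitrary edge lengths, locked unknots
exist~\cite{BDD,CJ}. Nothing of the kind happens in the
plane~\cite{CDR} or in four dimensions~\cite{CO}. In 3D, a polygon can
be convexified if it is planar~\cite{BDD} or has a simple orthogonal
projection~\cite{CKM}. Poon took up the lattice case. He straightened
all lattice chains and trees in 3D, and convexified lattice polygons
with a simple shadow~\cite{P09}. He also convexified those lying on open
orthotubes, Towers of Hanoi, Manhattan towers and orthogonally convex
polyhedra, and conjectured that the same is possible on every lattice
polyhedron~\cite{P08}. (Knotted polygons must be excluded; on a
polyhedron of genus zero there are none.) These results start from a
projection or a surface that shows how to untie the polygon. We assume
only that it is unknotted, and prove that it is not locked
(Theorem~\ref{thm:main}).

Our main step resembles the ``St.\ Louis Arch'' algorithm of Biedl et
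al.~\cite{BDD}, which lifts a planar polygon slightly out of its plane and
gathers the lifted links into an arch in a half-plane, where they are
out of the way of the rest. An arbitrary lattice polygon has no simple
projection, so we flatten it with crossings and raise many arches at
once. The result is an arc presentation in the sense of
Cromwell~\cite{Cr}, to which Dynnikov's theorem~\cite{Dy} applies.
Realizing each arc by two equal bars is a device used by Kim, No and
Oh~\cite{KNO} to bound stick numbers. The difficulty here is that no
bars can be added. We must reach a presentation with only $n/2$ arcs,
and reach it by a motion.

Since a lattice polygon with four edges is a square, we assume
$n=2m\ge6$ throughout.

\section{Nearly Flat Polygons}
\label{sec:flat}
We first reduce the motion of a very flat polygon to a planar question.
A {\em drawing\/} is a closed chain of $n$ unit edges in the $xy$-plane
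that is not contained in a line; it may cross itself. For any planar
chain $Q$ and any function $\eta$ on its vertices, let $L_\e(Q,\eta)$ be
the chain obtained by raising each vertex $v$ to height $\e\eta(v)$.
Whether this chain is simple does not depend on $\e>0$. If it is simple
and $Q$ is a drawing, we call $(Q,\eta)$ a {\em sketch}. The lifted
edges of a sketch are slightly too long, but the error can be corrected.

\begin{lemma}\label{lem:lift}
Let $(Q_t,\eta_t)$, $0\le t\le1$, be a continuous family of sketches.
Suppose that $L_\e(Q^\e_0,\eta_0)$ and $L_\e(Q^\e_1,\eta_1)$ are unit
polygons, where $Q^\e_0\to Q_0$ and $Q^\e_1\to Q_1$ as $\e\to0$. Then
they are equivalent for all small $\e$.
\end{lemma}

\begin{proof}
Let $F(Q)\in\mathbb R^n$ list the squared edge lengths of a planar
closed chain $Q=(v_0,\dots,v_{n-1})$. A linear dependence $(\omega_i)$
among the differentials of its coordinates makes the vectors
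$\omega_i(v_{i+1}-v_i)$ all equal. At a drawing not all edges are
parallel, so the dependence is trivial. Hence near a drawing $F$ is part
of a coordinate system $(F,w)$.

Around a given sketch take a box
\[
\{(Q,\eta): F(Q)\in U,\ w(Q)\in W,\ \eta\in H\},
\]
where $U,W,H$ are open balls so small that all members have simple
lifts. The lift $L_\e(Q,\eta)$ has unit edges exactly when
\[
F_i(Q)=1-\e^2\bigl(\eta(v_{i+1})-\eta(v_i)\bigr)^2\quad\text{for all }i.
\]
For small $\e$, the solutions in the box are parametrized by the
connected set $W\times H$, so they give equivalent polygons. Cover the
family by a finite sequence of boxes in which consecutive boxes share a
sketch. For small $\e$, consecutive boxes share a solution, and the two
given polygons come from the first and last boxes.
\end{proof}

Call the vertices of the chain {\em feet\/} and {\em tips\/}
alternately. An {\em arch\/} consists of the two edges at a tip, and its
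{\em base\/} is the segment between its two feet. A planar closed chain
of unit edges is {\em admissible\/} if its feet are at distinct points
and no edge contains a foot other than its own.

An admissible chain is a drawing. Indeed, if it were collinear, every
base would have length $2$. The two feet next to an extreme foot would
then coincide, although they are different vertices because $m\ge3$.

Number the tips $1,\dots,m$. The {\em layered heights\/} with ratio
$\rho>1$ assign $0$ to each foot and $\rho^k$ to tip $k$.

\begin{lemma}\label{lem:layer}
Given a compact family of admissible drawings, the layered heights make
each of them a sketch once $\rho$ is large. Where two edges without a
common vertex meet in a drawing, the one with the later tip passes
above.
\end{lemma}

\begin{proof}
There is $c>0$ such that every edge stays at distance at least $c$ from
all feet but its own. Take $\rho>1/c$. Let two edges have tips $k>k'$.
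If their feet differ, a common point in the drawing is at distance at
least $c$ from the foot of the first. There the first edge has height at
least $c\rho^k>\rho^{k'}$, so it is above the second. If they have the
same foot, they rise from it with different slopes and meet nowhere
else. Finally, two edges with the same tip have equal lengths and
distinct feet, so they do not overlap.
\end{proof}

Thus arches may slide freely across one another in the plane, as long as
none sweeps over a foot.

\section{Picking Up a Lattice Polygon}
\label{sec:pickup}
A {\em book\/} is a unit polygon whose feet lie on one line, the
{\em spine}, and whose arches lie in distinct half-planes bounded by the
spine, the {\em pages}. The tips are required to be off the spine. We
now move a lattice polygon $P$ to a book. The constants $\delta$, $\rho$
and $\e$ below are chosen in that order, and all asymptotic notation
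refers to $\delta\to0$ with $P$ fixed.

For $w=(w_1,w_2,w_3)\in\mathbb Z^3$ put
\[
h(w)=w_1+w_2+w_3,\qquad \sigma(w)=w_2+w_1/(2n).
\]
We call $h(w)$ the {\em level\/} of $w$. Each edge joins consecutive
levels. Let the feet be the vertices on even levels. If $\Delta$ is the
difference of two vertices of $P$, then $|\Delta_1|<2n$. So
$\sigma(\Delta)$ has the sign of $\Delta_2$ when $\Delta_2\ne0$, and the
sign of $\Delta_1$ otherwise. In particular, $\sigma$ takes distinct
values on the vertices of one level.

\paragraph{Flattening.}
Let $e_1,e_2,e_3$ be the standard basis, and define planar unit vectors
\[
u_i=\bigl(\sin(\delta\sigma(e_i)),\ \cos(\delta\sigma(e_i))\bigr).
\]
Let $Q$ be the image of $P$ under $w\mapsto\sum w_iu_i$. It has unit
edges, and the vertex $w$ is drawn at
\begin{equation}\label{eq:pos}
\bigl(\delta\sigma(w)+O(\delta^3),\ h(w)+O(\delta^2)\bigr).
\end{equation}
The matrix $A_\e$ with columns
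\[
(\sqrt{1-\e^2}\,u_1,\ \e),\qquad (u_2,0),\qquad (u_3,0)
\]
has unit columns and determinant $\e\sin\delta>0$. Join the identity to
$A_\e$ by a path of invertible matrices and normalize the columns along
the way. This gives a motion from $P$ to $A_\e P$. Moreover
$A_\e P=L_\e(Q^\e,\eta_0)$, where $\eta_0(w)=w_1$ and $Q^\e\to Q$ as
$\e\to0$.

\paragraph{Layering.}
After its first coordinate is divided by $\delta$, the chain $Q$ tends
to the picture $w\mapsto(\sigma(w),h(w))$. In that picture the vertices
are distinct and no vertex lies inside an edge. Two edges cross exactly
when they join the same two levels and their ends occur there in
opposite $\sigma$-orders. These properties are stable, so they hold in
$Q$ for small $\delta$. In particular $Q$ is admissible, and
$(Q,\eta_0)$ is a sketch.

\begin{lemma}\label{lem:cross}
If two edges cross in $Q$, then one of them has strictly larger
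$\eta_0$ than the other on both of the levels that they join.
\end{lemma}

\begin{proof}
Let the edges run from $w$ to $w+e_i$ and from $w'$ to $w'+e_j$, where
$h(w)=h(w')$. Put $\Delta=w'-w$ and $\Delta'=\Delta+e_j-e_i$. We may name
the edges so that $\sigma(\Delta)<0<\sigma(\Delta')$. Then
$\Delta_2\le0\le\Delta'_2$.

If both were zero, we would have $\Delta_1<0<\Delta'_1$, which is
impossible for integers that differ by at most one. Hence
$\Delta'_2=\Delta_2+1$. This forces $j=2$, and so
$\Delta'_1\le\Delta_1$. If $\Delta_2=0$, then
$\Delta'_1\le\Delta_1<0$. Otherwise $\Delta'_2=0$, and
$0<\Delta'_1\le\Delta_1$.
\end{proof}

Number the tips in order of increasing $\eta_0$, breaking ties
arbitrarily, and let $\eta_1$ be the layered heights. By
Lemmas~\ref{lem:layer} and~\ref{lem:cross}, the same edge is on top at
each crossing for $\eta_0$ and for $\eta_1$. The gap at a crossing is
linear in the heights. Linear interpolation therefore leads from
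$(Q,\eta_0)$ to $(Q,\eta_1)$ through sketches.

\paragraph{Lining up the feet.}
We keep the heights $\eta_1$ and move the drawing until all feet are on
the $y$-axis. Here ``vertical'' means parallel to the $y$-axis.

The feet of one level form a {\em row}. An arch is a {\em cap\/} if its
feet are in the same row. Otherwise it is a {\em bridge\/}, from some
level $h$ to level $h+2$. We want the tip of that bridge to be to the
right of its base if $h\equiv0\pmod4$, and to the left if
$h\equiv2\pmod4$.

It is enough to prescribe the motion of the feet. Each tip follows
continuously while the length of its base is in $(0,2]$, and it may
change sides when that length is $2$. Put $\kappa=\delta^{3/2}$.

\begin{enumerate}
\item Move each foot $w$ linearly to $(\delta\sigma(w),(1-\kappa)h(w))$.
The base of a bridge starts with length at most $2$ and ends with
squared length $(2-2\kappa)^2+O(\delta^2)<4$. By convexity, its length
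is less than $2$ after the first instant.

\item Treat, one at a time, the bridges that bend the wrong way. Move
the lower foot down and the upper foot up by equal amounts until the
base has length $2$. Then move them back, sending the tip to the other
side. Each foot travels at most $\kappa$. As $m\ge3$, no other arch
contains both feet. Every other base thus has squared length at most
$(2-\kappa)^2+O(\delta^2)<4$.

\item Move the feet through the positions
$(\delta\sigma(w),\lambda h(w))$ as $\lambda$ decreases from $1-\kappa$
to $3/4$.

\item Turn the row of each level $h$ rigidly through $90^\circ$ about
the point $(0,3h/4)$. Turn it clockwise if $h\equiv0\pmod4$, and
counterclockwise otherwise.
\end{enumerate}

We check that the drawing stays admissible. Feet in different rows are
always more than $1$ apart, so an edge cannot reach a foot outside its
own row. It remains to see that an edge is never parallel to a segment
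joining two feet of its own row.

In Steps 1--3, two feet of a row differ horizontally by at least a
constant times $\delta$, and vertically by $O(\kappa)=o(\delta)$. The
segment between them is therefore within $o(1)$ of horizontal. The edges
of caps are within $o(1)$ of vertical. The edges of bridges make an
angle of at most $\arccos(3/4)+o(1)$ with the vertical.

In Step 4, the edges of a cap stay within $o(1)$ of perpendicular to its
row. Consider a row with $h\equiv0\pmod4$. Bridges leave it upward to
the right or downward to the left, in the directions
$\pm(\sqrt7/4,\,3/4)+o(1)$. The row itself has direction
$(\cos\phi,-\sin\phi)$ with $0\le\phi\le\pi/2$, and so is never parallel
to them. The case $h\equiv2\pmod4$ is the mirror image.

In the final drawing $Q_1$, all feet are on the $y$-axis and all tips
are off it. By Lemma~\ref{lem:layer}, for large $\rho$ the entire
passage from $(Q,\eta_1)$ to $(Q_1,\eta_1)$ consists of sketches.

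\paragraph{Raising the arches.}
Let $r_k>0$ be the distance of tip $k$ from the $y$-axis in $Q_1$. Take
$\rho$ large enough that the numbers $\rho^k/r_k$ are distinct. Rotate
each arch slightly about the $y$-axis, until its tip has height
$\e\rho^k$. The arches now lie in distinct half-planes and form a book.
This book is $L_\e(Q_1^\e,\eta_1)$, where $Q_1^\e\to Q_1$ as $\e\to0$.
By Lemma~\ref{lem:lift}, it is equivalent to $A_\e P$ for small $\e$. We
have proved the following.

\begin{theorem}\label{thm:book}
Every lattice polygon with $n\ge6$ edges is equivalent to a book with
$n/2$ arches.
\end{theorem}

The {\em arc index\/} $\alpha(K)$ of a knot type is the least number of
pages needed to present it with one arc in each page. For an alternating
knot it equals $c(K)+2$, where $c(K)$ is the crossing number~\cite{BP}.

\begin{corollary}
A lattice polygon of knot type $K$ has at least $2\alpha(K)$ edges. If
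$K$ is alternating, it has at least $2c(K)+4$ edges.
\end{corollary}

A linear lower bound for alternating knots was first obtained by
Diao~\cite{Di}, using the braid index.

\section{Rearranging the Arches}
\label{sec:books}
Take the spine of a book to be the $y$-axis, and close it to a circle by
a point at infinity. The {\em presentation\/} of the book records the
cyclic order of its feet, the cyclic order of its pages, and the two
feet belonging to each page. We treat presentations as combinatorial
objects, and allow them as few as two arches. Actual books still have
$m\ge3$ arches.

\begin{lemma}\label{lem:shift}
Books with the same presentation are equivalent.
\end{lemma}

\begin{proof}
Arches in distinct pages meet only at common feet. We may therefore turn
the pages in any way that keeps their cyclic order. We may also slide
the feet in any way that keeps their linear order and keeps all bases
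shorter than $2$. Linear interpolation between two placements of the
feet does so. It remains to carry the last foot $p$ to the front.

Let $q_\pm$ be the tips next to $p$, and let $a_\pm$ be their other
feet. Put
\[
d_\pm(\psi)=\Bigl(\pm\tfrac12\cos\psi,\ \sin\psi,\
\tfrac{\sqrt3}{2}\cos\psi\Bigr).
\]
Turn the pages so that the page of $q_\pm$ contains $d_\pm(0)$. Slide
$p$ to $(0,1,0)$, and slide all other feet to within $\gamma$ of the
origin $O$. We shall keep $q_\pm=a_\pm+d_\pm(\psi_\pm)$ with
$|\psi_\pm|<\pi/2$. The edges $a_\pm q_\pm$ then stay in their own
pages, and only the two edges at $p$ can cause a collision.

Consider first the limit $\gamma=0$, with $\psi_+=\psi_-=\psi$. Every
other arch becomes a unit segment from $O$ in the plane $y=0$. The point
$p$ ranges over the circle of points at distance $1$ from both $q_+$ and
$q_-$. This circle lies in the plane $x=0$ and contains $O$ and
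$q_++q_-$. Initially $\psi=\pi/6$. We make three moves.

\begin{enumerate}
\item Move $p$ from $(0,1,0)$ to $q_++q_-$ along the arc of its circle
in $y\ge1$.
\item Keep $p=q_++q_-$ and decrease $\psi$ to $-\pi/6$.
\item Move $p$ to $(0,-1,0)$ along the arc in $y\le-1$.
\end{enumerate}

In the first and third moves, the edges at $p$ lie in $|y|\ge1/2$. In
the second move $q_+\cdot q_-\ge1/2$, so these edges are outside the
closed unit ball except at $q_\pm$, which lie in their own pages. In all
three moves they miss the other arches. Also $p\ne O$ throughout, and
$q_\pm$ lie on opposite sides of $x=0$. Hence the quadrilateral
$O\,q_+\,p\,q_-$ stays simple.

By compactness, these clearances persist for small $\gamma$. They also
persist under small changes of $\psi_\pm$ and of the position of $p$ on
its circle. Such changes let the motion begin and end with $p$ exactly
on the spine.
\end{proof}

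Two pairs of points on a circle {\em alternate\/} if the four points are
distinct and each pair separates the other. An {\em exchange\/} does one
of two things:
\begin{enumerate}
\item[(a)] it swaps two consecutive pages whose pairs of feet are
different and do not alternate;
\item[(b)] it swaps two consecutive feet whose pairs of pages are
different and do not alternate.
\end{enumerate}
This includes the exchange moves of~\cite{Cr,Dy}. We expressly allow the
two pairs to have one element in common.

\begin{lemma}\label{lem:exch}
Books whose presentations differ by an exchange are equivalent.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:shift}, we may cut the circle of feet so that the
two bases have disjoint interiors. Each tip projects to the midpoint of
its base. So even in a common half-plane the two arches meet at most in
a common foot, and one may be turned through the other's page.

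(b) By Lemma~\ref{lem:shift}, we may assume that the two feet $p,p'$ are
neighbors on the spine, with $p'=O$ and $p=(0,\gamma,0)$. Turn the pages
so that the unshared pages of $p$ lie in $x>0$ and those of $p'$ lie in
$x<0$. If there is a shared page, put it along the positive $z$-axis and
put the two unshared pages in $z<0$. The hypothesis permits this, after
reversing the name of the $x$-axis if necessary.

Now move $p$ along the semicircle $\gamma(\sin\phi,\cos\phi,0)$,
$0\le\phi\le\pi$. The tips of its unshared arches follow, staying near
their original positions. The tip of a shared arch is kept directly
above the midpoint of $pp'$.

Apart from the points $p$ and $p'$, the unshared edges at $p$ lie in
$x>0$ and those at $p'$ lie in $x<0$. A shared arch lies in $z>0$, and
in that case the unshared edges lie in $z<0$. So these edges do not
collide with one another. In the limit $\gamma=0$ they lie in their
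original pages, where they are clear of all other edges. The motion is
therefore simple for small $\gamma$.
\end{proof}

A {\em stabilization\/} adds an arch to a presentation, in one of two
ways. It may split a foot into two consecutive feet, each keeping one of
the old arches, and join them by a new arch. Or it may split an arch, at
a new foot, into two arches in consecutive pages. The inverse operation
is a {\em destabilization}.

A linkage can neither gain nor lose bars. The next lemma shows that it
does not need to, because surplus arches can be carried along. Write
$D\sim E$ if the presentations $D$ and $E$ are related by exchanges.
Results of this kind, keeping track of the types of stabilization, are
standard for rectangular diagrams; see~\cite{DP}.

\begin{lemma}\label{lem:stab}
All stabilizations of a presentation $D$ lie in a single $\sim$-class.
This class depends only on the $\sim$-class of $D$.
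\end{lemma}

\begin{proof}
A stabilized presentation has at least three arches. So different arches
have different pairs of feet, and different feet have different pairs of
pages.

Suppose that an arch is split. The new foot has consecutive pages, so
exchanges can move it anywhere. The two halves share exactly one foot,
so their pages can be swapped. Hence all splittings of one arch are
related.

Suppose that a foot $u$ is split. The new arch has consecutive feet, so
its page can be moved anywhere. Placing it next to the page of either
old arch at $u$ produces a splitting of that arch. Splittings of
neighboring arches are thus related. As the polygon is connected, the
first claim follows.

For the second claim, let $E$ arise from $D$ by one exchange. Then $D$
has at least three feet. If the exchange swaps two feet, stabilize by
splitting a third foot. If it swaps two pages, split a foot that is not
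common to them, and do not put the new page between them. In either
case the same exchange is still legal, and it yields a stabilization
of $E$.
\end{proof}

Let $S$ be the resulting operation on $\sim$-classes. To a presentation
$D$ with $k\le m$ arches assign the class $S^{m-k}(D)$. By
Lemma~\ref{lem:stab}, this class is unchanged by exchanges,
stabilizations and destabilizations, provided that the number of arches
stays at most $m$. Combining this with Lemmas~\ref{lem:shift}
and~\ref{lem:exch} gives the following.

\begin{theorem}\label{thm:moves}
Two books with $m$ arches are equivalent if their presentations are
joined by exchanges, stabilizations and destabilizations that never
produce more than $m$ arches.
\end{theorem}

\section{Convexifying Lattice Polygons}
We use two published results.
\begin{itemize}
\item Every presentation of the unknot can be reduced to the
presentation with two arches by exchanges and destabilizations alone
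(Dynnikov~\cite{Dy}).
\item Every simple planar polygon can be convexified in 3D (Biedl et
al.~\cite{BDD}).
\end{itemize}

Let $P$ be an unknotted lattice polygon with $2m$ edges. By
Theorem~\ref{thm:book}, it is equivalent to a book $B$ with $m$ arches.

For comparison, place feet $p_1,\dots,p_m$ in order along a unit segment
of the spine. Join $p_i$ to $p_{i+1}$, for $1\le i<m$, by arches in one
half-plane. Join $p_m$ to $p_1$ by an arch in the opposite half-plane.
The result is a simple planar unit polygon $R$. Turning its arches
slightly about the spine moves it to an unknotted book $B'$.

By Dynnikov's theorem, the presentations of $B$ and $B'$ both reduce to
the one with two arches, and the number of arches never increases on the
way. Theorem~\ref{thm:moves} shows that $B$ and $B'$ are equivalent. So
$P$ is equivalent to $R$, which can be convexified.

\begin{theorem}\label{thm:main}
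A lattice polygon can be moved to a planar convex polygon if and only if
it is unknotted.
\end{theorem}

The argument extends to some other knot types. Call a presentation
{\em irreducible\/} if no sequence of exchanges leads to one that can be
destabilized. Suppose that a knot type $K$ has only finitely many
irreducible presentations. Any two presentations of $K$ are joined by
exchanges, stabilizations and destabilizations~\cite{Cr}. So there is an
$M\ge3$ such that the irreducible ones are joined to one another using
at most $M$ arches. Every presentation of $K$ reduces to an irreducible
one without gaining arches. By Theorems~\ref{thm:book}
and~\ref{thm:moves}, any two lattice polygons of type $K$ with the same
number $n\ge2M$ of edges are equivalent.

To verify the finiteness hypothesis, we use the following facts. A
presentation with $k$ arches determines two Legendrian knots, of the
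types of $K$ and of its mirror image, whose Thurston--Bennequin numbers
sum to $-k$. Dynnikov and Prasolov~\cite{DP} proved that if either of
them destabilizes as a Legendrian knot, then the presentation is not
irreducible. Etnyre and Honda~\cite{EH} proved that a Legendrian torus
knot or figure-eight knot destabilizes unless its Thurston--Bennequin
number is maximal for its type. For these types, then, all irreducible
presentations have the same number of arches, and there are finitely
many of them.

\begin{theorem}
Let $K$ be a torus knot or the figure-eight knot. For all sufficiently
large $n$, any two lattice polygons of type $K$ with $n$ edges are
equivalent.
\end{theorem}

\section{Open Problems}
Our proof gives no polynomial bound on the number of moves, and it
covers only some nontrivial knot types. This leaves two questions.
\begin{enumerate}
\item Can every unknotted lattice polygon be convexified in polynomially
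many moves? Lackenby's polynomial simplification of the
unknot~\cite{La} allows the number of arcs to grow, so it cannot be used
directly in Theorem~\ref{thm:moves}.
\item Are two lattice polygons of the same length and the same knot type
always equivalent?
\end{enumerate}

\small
\begin{thebibliography}{99}

\bibitem{BP} Y.~Bae and C.-Y.~Park. An upper bound of arc index of
links. {\em Math. Proc. Cambridge Philos. Soc.} 129 (2000), 491--500.

\bibitem{BDD} T.~Biedl, E.~Demaine, M.~Demaine, S.~Lazard, A.~Lubiw,
J.~O'Rourke, M.~Overmars, S.~Robbins, I.~Streinu, G.~Toussaint, and
S.~Whitesides. Locked and unlocked polygonal chains in 3D. {\em Proc.
10th ACM-SIAM Sympos. Discrete Algorithms} (1999), 866--867;
arXiv:cs/9811019. Full version: arXiv:cs/9910009 and {\em Discrete
Comput. Geom.} 26 (2001).

\bibitem{CKM} J.~A.~Calvo, D.~Krizanc, P.~Morin, M.~Soss, and
G.~Toussaint. Convexifying polygons with simple projections.
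{\em Inform. Process. Lett.} 80 (2001), 81--86.

\bibitem{CJ} J.~Cantarella and H.~Johnston. Nontrivial embeddings of
polygonal intervals and unknots in 3-space. {\em J. Knot Theory
Ramifications} 7 (1998), 1027--1039.

\bibitem{CO} R.~Cocan and J.~O'Rourke. Polygonal chains cannot lock in
4D. {\em Comput. Geom.} 20 (2001), 105--129.

\bibitem{CDR} R.~Connelly, E.~Demaine, and G.~Rote. Straightening
polygonal arcs and convexifying polygonal cycles. {\em Discrete Comput.
Geom.} 30 (2003), 205--239.

\bibitem{Cr} P.~R.~Cromwell. Embedding knots and links in an open book
I: Basic properties. {\em Topology Appl.} 64 (1995), 37--58.

\bibitem{Di} Y.~Diao. The ropelength conjecture of alternating knots.
{\em Math. Proc. Cambridge Philos. Soc.} 177 (2024).

\bibitem{Dy} I.~A.~Dynnikov. Arc-presentations of links: monotonic
simplification. {\em Fund. Math.} 190 (2006), 29--76.

\bibitem{DP} I.~A.~Dynnikov and M.~V.~Prasolov. Bypasses for rectangular
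diagrams. A proof of the Jones conjecture and related questions.
{\em Trans. Moscow Math. Soc.} (2013), 97--144.

\bibitem{EH} J.~B.~Etnyre and K.~Honda. Knots and contact geometry I:
Torus knots and the figure eight knot. {\em J. Symplectic Geom.} 1
(2001), 63--120.

\bibitem{KNO} H.~Kim, S.~No, and S.~Oh. Equilateral stick number of
knots. {\em J. Knot Theory Ramifications} 23 (2014).

\bibitem{La} M.~Lackenby. A polynomial upper bound on Reidemeister
moves. {\em Ann. of Math.} 182 (2015), 491--564.

\bibitem{P08} S.-H.~Poon. On unfolding 3D lattice polygons and 2D
orthogonal trees. {\em Proc. COCOON 2008}, Lecture Notes in Comput. Sci.
5092, Springer, 2008.

\bibitem{P09} S.-H.~Poon. On unfolding lattice polygons/trees and
diameter-4 trees. {\em Internat. J. Comput. Geom. Appl.} 19 (2009),
289--321.

\end{thebibliography}
\end{document}
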